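\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\EK}{E_{\K}}
\newcommand{\QK}{Q^{\K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Why can a killed random walk be conditioned to survive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kill the simple random walk on $\Z^d$, $d\geq 2$, with probability $\K(x)$ at each visit to $x$, and condition it to leave a large finite set alive. Rey and Teixeira proved that if $\K(x)=o(|x|^{-2})$, the conditioned walk has a limit as the set grows to $\Z^d$, and that this limit is the same however the set grows. We give a short proof of their theorem, which treats all dimensions at once and uses no estimate on Green functions, hitting probabilities or transition probabilities. Its core is an approximate mean value property, obtained by one summation by parts against $(r^2-|z|^2)_+^2$. The proof only needs $\K(x)=O(|x|^{-2})$. This settles the borderline case which they left open, and shows that the infinite snake can be conditioned to avoid the origin in every dimension $d\geq 2$. We also give a short proof of their counter-example $\K(x)=\min(1,|x|^{-\alpha})$, for all $d \geq 2$ and $\alpha\in(2/3,2)$.
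\end{abstract}

\section{Introduction}
The simple random walk (SRW) on $\Z^2$ visits the origin almost surely, and yet it can be conditioned never to do so: one conditions it to leave a large ball first, and lets the radius go to infinity \cite{CPV,GPV}. Rey and Teixeira \cite{RT} asked what becomes of this construction when the origin is replaced by a field of traps, and the balls by sets of arbitrary shape. We keep their terminology. Throughout, $d\geq2$.

\begin{Def}
An \emph{exhaustion} is a sequence $\Lambda=(\Lambda_R)_{R\in\N}$ of finite sets which increases to $\Z^d$.
\end{Def}

\begin{Def}
Given $\K:\Z^d\to[0,1]$, the \emph{killed random walk} (KRW) $S^{\K}$ jumps from a site $x$ to an absorbing state $\Delta$ with probability $\K(x)$, and to a uniformly chosen neighbor of $x$ otherwise. For $u:\Z^d\to\R$ we write
\[
\QK u(x)=\frac{1-\K(x)}{2d}\sum_{y\sim x}u(y),
\]
and we call $u$ \emph{massive harmonic} if $\QK u=u$.
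\end{Def}

All our killing functions tend to $0$ at infinity. The set $\{\K<1\}$ then has a single infinite connected component $\EK$, whose complement is finite. Writing $\tau$ for the hitting times of the KRW, we associate with an exhaustion the escape probabilities
\[
q_R(x)=\Proba_x[\tau(\Lambda_R^c)<\tau(\Delta)],
\]
which are positive on $\EK$. By the Markov property, for a path $s_0,\dots,s_n$ in $\EK\cap\Lambda_R$,
\begin{equation}\label{eq:doob}
\Proba_{s_0}\big[S^{\K}_1=s_1,\dots,S^{\K}_n=s_n\,\big|\,\tau(\Lambda_R^c)<\tau(\Delta)\big]
=\frac{q_R(s_n)}{q_R(s_0)}\prod_{i=0}^{n-1}\frac{1-\K(s_i)}{2d}.
\end{equation}

\begin{Def}
The KRW conditioned to survive is \emph{well-defined} if the probabilities \eqref{eq:doob} converge as $R\to\infty$ to those of a Markov chain on $\EK$, the same for all exhaustions.
\end{Def}

The problem is therefore to prove a ratio limit theorem for $q_R$. The following statement contains the main theorem of \cite{RT} (Theorem 1.11 there), which assumes $\K(x)=o(|x|^{-2})$.

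\begin{Thm}\label{thm:main}
Let $d\geq2$, assume that $\K(x)=O(|x|^{-2})$ as $|x|\to\infty$, and fix $x_0\in\EK$. There is exactly one non-negative massive harmonic function $a$ with $a(x_0)=1$. It is positive on $\EK$ and vanishes elsewhere, and for every exhaustion and every $x\in\Z^d$,
\[
\lim_{R\to\infty}\frac{\Proba_x[\tau(\Lambda_R^c)<\tau(\Delta)]}{\Proba_{x_0}[\tau(\Lambda_R^c)<\tau(\Delta)]}=a(x).
\]
In particular the KRW conditioned to survive is well-defined, and is the Doob transform of $S^{\K}$ by~$a$.
\end{Thm}

\begin{Rem}
The motivation of \cite{RT} was to condition the infinite snake in $\Z^4$ to avoid the origin. With the weaker hypothesis this becomes possible for all $d\geq2$, see Theorem \ref{thm:snake}. For $d=2,3$ the limit exists, as conjectured in \cite[Question 3.13]{RT}, but contrary to that conjecture it does not depend on the exhaustion.
\end{Rem}

The exponent $2$ cannot be lowered. The next result was obtained in \cite[Theorem 1.15]{RT} for $d=2$ and $\alpha\in(14/9,2)$.

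\begin{Thm}\label{thm:counter}
Let $d\geq2$, $\alpha\in(2/3,2)$ and $\K(x)=\min(1,|x|^{-\alpha})$. There are $x,y\in\EK$ such that $\liminf_R q_R(x)/q_R(y)\geq2$ along one exhaustion, while $\limsup_R q_R(x)/q_R(y)\leq1/2$ along another. In particular the KRW conditioned to survive is not well-defined.
\end{Thm}

\paragraph{Open questions.}
Rey and Teixeira expect their counter-example to work for all $\alpha<2$. Our proof stops at $\alpha=2/3$, where the error made by replacing the discrete Laplacian with the continuous one is no longer negligible. We also leave open their question of whether conditioning on survival up to a large time gives the same limit.

\paragraph{Previous works.}
The only earlier proof of the ratio limit theorem that we know is that of \cite{RT}. It cuts the trajectory at several intermediate spheres and finds the asymptotics of the killed Green function between two of them, building on estimates of Zhu \cite{Zhu}. Dimension two requires a separate argument based on the potential kernel. The counter-example of \cite{RT} is first built for Brownian motion, then transferred to the lattice by strong approximation.

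Our approach comes from the theory of positive solutions of Schr\"odinger equations in $\R^d$. There, potentials of size $O(|x|^{-2})$ are called Fuchsian, and Pinchover \cite{Pin} deduced the uniqueness of positive solutions from a Harnack inequality which is uniform over large spheres; see also \cite{FP}. We borrow this strategy. The arguments that lead from the Harnack inequality to Theorem~\ref{thm:main} are classical, and the comparison of two balls in Lemma~\ref{lem:harnack} is in the spirit of Nelson's proof of Liouville's theorem \cite{Nel}. For uniqueness and non-uniqueness with radial potentials in the continuum, see Nakai \cite{Nak} and Murata \cite{Mur}.

In $\R^d$, the uniform Harnack inequality follows from the local one by scaling. On $\Z^d$ there is no scaling, and this inequality is where the difficulty lies. Even without killing, its proofs in \cite[Theorem 1.7.2]{Law} and \cite{AGR} go through the local central limit theorem and Green function estimates. The discrete mean value property of \cite[Proposition A.2]{CS} also rests on Green function asymptotics. Our contribution is Lemma \ref{lem:mean}, which needs none of these and includes the killing at no extra cost.

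\paragraph{Proof ideas.}
Every limit point of $q_R/q_R(x_0)$ is a non-negative massive harmonic function, so it suffices to prove that there is only one. For this, no asymptotics are needed. It is enough to know that such a function $u$ varies by a bounded factor on each large sphere, which holds as soon as $u(x)$ is comparable to an average of $u$ over a ball of radius of order $|x|$ around $x$.

To prove this last fact we imitate the textbook proof of the mean value property, and differentiate a weighted average with respect to its radius $r$. This works on $\Z^d$ because the discrete Laplacians of $|z|^2$ and $|z|^4$ are exactly radial. The logarithmic derivative of the average turns out to be $O(r^{-2}+r|x|^{-2})$. The first term comes from the lattice, the second from the killing, and both have a bounded integral over $2\leq r\leq|x|/2$.

For Theorem \ref{thm:counter}, we write down a function which is almost massive harmonic and is three times larger on the right than on the left. Its sublevel sets form the exhaustion.

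\paragraph{Organization of the paper.}
Section \ref{sec:prelim} records two elementary facts, and Section \ref{sec:snake} applies Theorem \ref{thm:main} to the snake. Theorem \ref{thm:main} is proved in Section \ref{sec:existence} and Theorem \ref{thm:counter} in Section \ref{sec:counter}. Each of these two proofs depends only on Section \ref{sec:prelim}, and none of the cited results is used in any proof.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $t_+=\max(t,0)$ and $B(r)=\{z\in\Z^d:|z|\leq r\}$ for real $r\geq0$. The boundary $\partial A$ of $A\subset\Z^d$ consists of the sites outside $A$ with a neighbor in $A$. We set
\[
Pu(x)=\frac1{2d}\sum_{y\sim x}u(y),\qquad Lu=Pu-u,
\]
so that $\QK=(1-\K)P$. The notation $f\asymp g$ means $g/C\leq f\leq Cg$. Constants $C$ may change from line to line.

\paragraph{Two elementary facts.}
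First, keeping one term in the sum which defines $\QK u$ gives
\begin{equation}\label{eq:step}
u(x)\geq\frac{1-\K(x)}{2d}\,u(y)\qquad\text{if } u\geq0,\quad \QK u(x)=u(x),\quad y\sim x.
\end{equation}
The second fact is the maximum principle.

\begin{Lem}\label{lem:max}
Let $A\subset\Z^d$ be finite. If $\QK f\leq f$ and $\QK g\geq g$ on $A$, and $f\geq g$ on $\partial A$, then $f\geq g$ on $A$.
\end{Lem}
\begin{proof}
Suppose that the minimum $m$ of $w=f-g$ over $A\cup\partial A$ is negative. Any site $x$ where it is attained lies in $A$, and $m\geq(1-\K(x))Pw(x)\geq(1-\K(x))m\geq m$. This forces $\K(x)=0$ and $w=m$ at all neighbors of $x$. Repeating the argument along a straight line, we reach a site of $\partial A$ where $w=m$, a contradiction.
\end{proof}

Both facts apply to $q_R$, which equals $1$ outside $\Lambda_R$ and satisfies $\QK q_R=q_R$ on $\Lambda_R$ by the Markov property.

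\section{Application to the infinite snake}\label{sec:snake}
Let $\mu$ be a probability measure on $\N$ with mean $1$ and variance $\sigma^2<\infty$. In the associated branching random walk (BRW), each particle independently has $j$ children with probability $\mu(j)$, and the children are placed at independent uniform neighbors of their parent.

\begin{Def}[Infinite snake, see \cite{BC,RT}]
A \emph{bush} is a BRW in which the first particle, and only this one, has $j$ children with probability $(j+1)\mu(j+1)$ instead. The \emph{infinite snake} consists of a SRW $(S_i)_{i\geq0}$, called the spine, and of one bush started from each $S_i$. Given the spine, the bushes are independent.
\end{Def}

Let $N_n$ be the event that the bushes of index $0,\dots,n-1$ avoid the origin. As in \cite{RT}, we condition on the event $A_R$ that $N_n$ holds at the first time $n$ when the spine is outside $\Lambda_R$. Setting
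\[
\K(x)=\Proba[\text{a bush started from $x$ visits }0]
\]
and conditioning on the spine, we find $\Proba_x[A_R]=q_R(x)$. This reduction to a KRW is taken from \cite{RT,Zhu}.

Theorem \ref{thm:main} lets us replace the sharp four-dimensional estimate of $\K$ used in \cite{RT} by a crude bound. The bound is known from the study of the maximal displacement \cite{LS,Leh}, and we include a proof by the standard barrier method.

\begin{Lem}\label{lem:bush}
We have $\K(x)=O(|x|^{-2})$ and $\EK=\Z^d\setminus\{0\}$.
\end{Lem}
\begin{proof}
If $\sigma^2=0$ then $\K=\one_{\{0\}}$. Otherwise $\mu(0)>0$ and $c:=\sum_{j\geq2}\mu(j)>0$. Clearly $\K(0)=1$. For $x\neq0$ we have $\K(x)<1$, since the children of the first particle may all avoid $0$ and be childless.

Let $h_n(x)$ be the probability that the BRW started from $x$ visits $0$ by generation $n$. For $x\neq0$,
\[
h_{n+1}(x)=G(Ph_n(x)),\qquad\text{where}\quad G(s)=\sum_j\mu(j)\big(1-(1-s)^j\big).
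\]
The function $G$ increases on $[0,1]$, and $G(s)\leq s-cs^2$ because $1-(1-s)^j\leq js-s^2$ for $j\geq2$. Let $\psi(x)=\ell^2/(\ell+(x_1)_+)^2$ with $\ell\geq1$. When $x_1\geq1$, bounding a second difference by a second derivative gives $0\leq L\psi(x)\leq48\,\ell^{-2}\psi(x)^2$. If we choose $\ell$ with $48\,\ell^{-2}\leq c$, then at these sites
\[
G(P\psi)\leq P\psi-c(P\psi)^2\leq\psi+L\psi-c\psi^2\leq\psi.
\]
At all other sites $\psi=1$. Since $h_0=\one_{\{0\}}\leq\psi$, induction gives $h_n\leq\psi$ for all $n$. By the symmetries of the lattice, $h=\lim h_n$ satisfies $h(x)\leq\ell^2/\max_i x_i^2$. Finally, the first particle of a bush has $\sigma^2$ children on average, so $\K(x)\leq\sigma^2Ph(x)$ for $x\neq0$.
\end{proof}

Let $a$ be the function given by Theorem \ref{thm:main} for this $\K$. The case $d=4$ of the next result is \cite[Theorem 3.10]{RT}, and the deduction is the same as there.

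\begin{Thm}\label{thm:snake}
Let $d\geq2$ and $x\neq0$. For every exhaustion, and every event $D$ determined by $S_0,\dots,S_n$ and the bushes of index $0,\dots,n-1$,
\[
\lim_{R\to\infty}\Proba_x[D\mid A_R]=\frac{\E_x[\one_{D\cap N_n}\,a(S_n)]}{a(x)}.
\]
Thus the conditioned snake converges in distribution, to the same limit for all exhaustions.
\end{Thm}
\begin{proof}
Once $\Lambda_R$ contains $x+B(n)$, the Markov property gives $\Proba_x[D\cap A_R]=\E_x[\one_{D\cap N_n}\,q_R(S_n)]$. Divide by $q_R(x)$ and apply Theorem \ref{thm:main} to each of the finitely many values of $S_n$.
\end{proof}

\section{Existence of the conditioned random walk}\label{sec:existence}
We now prove Theorem \ref{thm:main}. Assume that $\K(x)=O(|x|^{-2})$, fix $x_0\in\EK$ and let
\[
\HH=\{u:\Z^d\to[0,\infty)\ :\ \QK u=u,\ u(x_0)=1\}.
\]
Applying \eqref{eq:step} along a path to $x_0$ shows that every $u\in\HH$ is positive on $\EK$. In this section, all constants and the meaning of ``large'' depend only on $d$, $\K$ and $x_0$, and never on $u$.

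\subsection{Auxiliary results}
For $u\in\HH$, $x\in\Z^d$ and real $r>0$, define
\[
\phi_r(z)=(r^2-|z|^2)_+,\qquad F_x(r)=\sum_{z\in\Z^d}\phi_r(z)\,u(x+z).
\]
The key step is the following mean value property, which we prove in Section \ref{sec:mainproofs}.

\begin{Lem}\label{lem:mean}
If $u\in\HH$, $|x|$ is large and $2\leq r\leq|x|/2$, then $F_x(r)\asymp r^{d+2}u(x)$.
\end{Lem}

It implies a Harnack inequality on spheres.

\begin{Lem}\label{lem:harnack}
There is a constant $H$ such that $u(x)\leq Hu(y)$ for all $u\in\HH$, all large $n$ and all $x,y\in\partial B(n)$.
\end{Lem}
\begin{proof}
Consider first any two sites with $|x|$ large and $|x-y|\leq r:=|x|/5$, so that $2r\leq|y|/2$. For $|z|\leq r$ we have $\phi_{2r}(z+x-y)\geq4r^2-(r+|z|)^2\geq\phi_r(z)$. Hence $F_x(r)\leq F_y(2r)$, and Lemma \ref{lem:mean} gives $u(x)\leq Cu(y)$.

Now let $x,y\in\partial B(n)$. As $d\geq2$, the points $nx/|x|$ and $ny/|y|$ are joined on the sphere of radius $n$ by an arc of length at most $\pi n$. Cutting it into $20$ equal parts and rounding, we get sites $x=y_0,\dots,y_{20}=y$ with $|y_i|=n+O(1)$ and $|y_{i+1}-y_i|\leq\pi n/20+O(1)\leq|y_i|/5$. Take $H=C^{20}$.
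\end{proof}

\subsection{Main proofs}\label{sec:mainproofs}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Write $F=F_x$, $b=(d+2)/2$ and $U(r)=\sum_{z\in B(r)}u(x+z)$. Then $F(r)=\int_0^r2sU(s)\,ds$, so outside a discrete set of radii,
\begin{equation}\label{eq:logder}
\frac{d}{dr}\log\frac{F(r)}{r^{d+2}}=\frac2r\bigg(\frac{r^2U(r)}{F(r)}-b\bigg).
\end{equation}
We will show that the right-hand side is small.

Let $1\leq r\leq|x|/2+1$. We only evaluate $u$ at sites of norm at least $|x|/3$. There $\K\leq C|x|^{-2}\leq1/2$, and so
\begin{equation}\label{eq:Lu}
0\leq Lu=\frac{\K}{1-\K}\,u\leq\frac{C}{|x|^2}\,u.
\end{equation}
Moreover, by \eqref{eq:step}, the values of $u$ at two neighboring such sites differ by a factor at most $4d$. Every point of $B(r+1)$ is within bounded distance of a point of $B(r-1)$, hence
\begin{equation}\label{eq:crude}
U(r+1)\leq C\,U(r-1).
\end{equation}

\emph{Step 1: the Laplacian of $\phi_r^2$.} For real $t$ and $\xi$,
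\[
0\leq(t+\xi)_+^2-t_+^2-2t_+\xi\leq\xi^2,
\]
with equality on the right if $t,t+\xi\geq0$, and on the left if $t,t+\xi\leq0$. Take $t=r^2-|z|^2$ and $\xi=-2z\cdot e-1$, where $e$ is a uniform neighbor of $0$, so that $t+\xi=r^2-|z+e|^2$. Since $\E[\xi]=-1$ and $\E[\xi^2]=4|z|^2/d+1$, averaging gives
\[
0\leq L(\phi_r^2)(z)+2\phi_r(z)\leq\frac4d|z|^2+1,
\]
with equality on the right if $|z|\leq r-1$, and on the left if $|z|\geq r+1$. Multiply by $d/4$ and add $\phi_r$. As $|z|^2+\phi_r(z)=\max(|z|^2,r^2)$ and $(r+1)^2+d/4\leq(r+d)^2$, we obtain
\begin{equation}\label{eq:test}
r^2\,\one_{B(r-1)}\ \leq\ \frac d4L(\phi_r^2)+b\,\phi_r\ \leq\ (r+d)^2\,\one_{B(r+1)}.
\end{equation}

\emph{Step 2: summation by parts.} Since $L$ is symmetric and $\phi_r$ has finite support,
\[
\sum_zL(\phi_r^2)(z)\,u(x+z)=\sum_z\phi_r(z)^2\,Lu(x+z).
\]
By \eqref{eq:Lu} and $\phi_r\leq r^2$, this lies between $0$ and $Cr^2|x|^{-2}F(r)$. Summing \eqref{eq:test} against $u(x+\cdot)$ therefore gives
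\begin{equation}\label{eq:two}
r^2U(r-1)\leq\Big(b+\frac{Cr^2}{|x|^2}\Big)F(r)\qquad\text{and}\qquad b\,F(r)\leq(r+d)^2U(r+1).
\end{equation}

\emph{Step 3: integration.} The shifts by $\pm1$ in \eqref{eq:two} cost little. Indeed, by \eqref{eq:crude} and the first inequality of \eqref{eq:two},
\begin{equation}\label{eq:shift}
0\leq F(r+1)-F(r)\leq(2r+1)\,U(r+1)\leq Cr\,U(r-1)\leq\frac Cr\,F(r).
\end{equation}
Now let $2\leq r\leq|x|/2$. Apply the first inequality of \eqref{eq:two} at radius $r+1$ and the second at radius $r-1$. Since $F(r\pm1)=(1+O(1/r))F(r)$ by \eqref{eq:shift}, we get
\[
b-\frac Cr\ \leq\ \frac{r^2U(r)}{F(r)}\ \leq\ b+\frac Cr+\frac{Cr^2}{|x|^2}.
\]
Thus \eqref{eq:logder} is at most $C(r^{-2}+r|x|^{-2})$ in absolute value, and the integral of this bound over $[2,|x|/2]$ is at most $C$. Hence $F(r)\asymp r^{d+2}F(2)$. Finally $4u(x)\leq F(2)\leq4U(2)\leq Cu(x)$, by \eqref{eq:crude} with $r=1$.
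\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Compactness.} Fix an exhaustion and let $a_R=q_R/q_R(x_0)$. If $x\in\EK$, applying \eqref{eq:step} along a fixed path from $x_0$ to $x$ in $\EK$ shows that $a_R(x)$ stays bounded as $R\to\infty$. If $x\notin\EK$, the KRW cannot leave the finite set $\EK^c$ alive, so $a_R(x)=0$ once $\Lambda_R\supset\EK^c$. By diagonal extraction, every subsequence of $(a_R)$ has a further subsequence which converges pointwise. Since $\QK a_R=a_R$ on $\Lambda_R$, the limit belongs to $\HH$. It vanishes outside $\EK$ and, like every element of $\HH$, it is positive on $\EK$. It remains to show that $\HH$ has only one element.

\emph{Uniqueness.} Let $u,v\in\HH$ and let $n$ be large. There is $z\in\partial B(n)$ with $u(z)\geq v(z)$. Otherwise we would have $u\leq\lambda v$ on $\partial B(n)$ for some $\lambda<1$, hence at $x_0$ by Lemma \ref{lem:max}, which is false. By Lemma \ref{lem:harnack}, for all $y\in\partial B(n)$,
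\[
u(y)\geq H^{-1}u(z)\geq H^{-1}v(z)\geq H^{-2}v(y).
\]
By Lemma \ref{lem:max} we get $u\geq H^{-2}v$ on $B(n)$, and so on $\Z^d$ since $n$ is arbitrarily large.

Let $\theta\in[H^{-2},1]$ be the largest number such that $u\geq\theta v$ for all $u,v\in\HH$. If $\theta<1$, then for all $u,v\in\HH$ the function $(u-\theta v)/(1-\theta)$ is in $\HH$, and is therefore at least $\theta v$. This gives $u\geq(\theta+\theta(1-\theta))v$, contradicting the choice of $\theta$. Hence $\theta=1$ and $\HH$ has a single element $a$.

It follows that $a_R\to a$ pointwise for every exhaustion. Letting $R\to\infty$ in \eqref{eq:doob} identifies the limit of the conditioned walk as the Doob transform of $S^{\K}$ by $a$.
\end{proof}

\section{Counter-example}\label{sec:counter}
In this section $\alpha\in(2/3,2)$ and $\K(x)=\min(1,|x|^{-\alpha})$. Set
\[
\gamma=1-\frac\alpha2,\qquad\lambda=\sqrt{2d},\qquad\beta=\frac{d-2+\gamma}2.
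\]
For $s\geq0$ and $x\in\R^d\setminus\{0\}$, writing $r=|x|$, define
\[
W_s(x)=\Big(2+\frac{x_1}{r}\Big)\,r^{-\beta-s}\exp\Big(\frac{\lambda r^\gamma}{\gamma}\Big),
\]
and let $W_s(0)=0$. The radial factor of $W_0$ is the usual Liouville--Green (WKB) approximation for the continuous equation $\frac1{2d}\nabla^2W=r^{-\alpha}W$. Constants may now depend on $d$, $\alpha$ and $s$.

As $r\to\infty$, the partial derivatives of order $j\geq1$ of $\log W_s$ are $O(r^{\gamma-j})$, hence $O(r^{-j\alpha/2})$. In particular,
\begin{equation}\label{eq:slow}
W_s(y)/W_s(x)\longrightarrow1\qquad\text{as }|x|\to\infty,\text{ uniformly over }|y-x|\leq1,
\end{equation}
and the fourth derivatives of $W_s$ are $O(r^{-2\alpha})W_s$.

\begin{Lem}\label{lem:barrier}
There are functions $W^+,W^-$ such that $\QK W^+\leq W^+$ and $\QK W^-\geq W^-$ on $\Z^d$, and $W^\pm(x)/W_0(x)\to1$ as $|x|\to\infty$.
\end{Lem}
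\begin{proof}
Write $W_s=fe^{g(r)}$ with $f=2+x_1/r \in [1,3]$, so that $g'=\lambda r^{\gamma-1}-(\beta+s)/r$. The gradient of $f$ is orthogonal to $x$ and $\nabla^2f=O(r^{-2})$. Hence, by the choice of $\gamma$, $\lambda$ and $\beta$,
\[
\frac{\nabla^2W_s}{W_s}=(g')^2+g''+\frac{d-1}{r}g'+O(r^{-2})=2d\,r^{-\alpha}-2\lambda s\,r^{\gamma-2}+O(r^{-2}).
\]
Taylor's formula gives $PW_s=W_s+\frac1{2d}\nabla^2W_s+O(r^{-2\alpha})W_s$. Multiplying by $1-r^{-\alpha}$ and using $\gamma-2\leq-\alpha$, we obtain
\begin{equation}\label{eq:wkb}
\QK W_s-W_s=\Big(-\frac{\lambda s}{d}\,r^{\gamma-2}+O(r^{-2}+r^{-2\alpha})\Big)W_s.
\end{equation}
Since $2/3<\alpha<2$, we can fix $\eps>0$ with $\gamma-2-\eps>\max(-2,-2\alpha)$. Let $W^\pm=W_0\pm(W_\eps+M)$, where $M>0$ is a constant. As $W_\eps=r^{-\eps}W_0$ and $W_0\to\infty$, we have $W^\pm/W_0\to1$. By \eqref{eq:wkb} for $s=0$ and $s=\eps$,
\[
\pm\big(W^\pm-\QK W^\pm\big)=\Big(\frac{\lambda\eps}{d}+o(1)\Big)r^{\gamma-2-\eps}\,W_0+M\K
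\]
as $r\to\infty$, where the first term does not depend on $M$. So for $M=0$ the left-hand side would be positive outside a finite set. Since $\K>0$ everywhere, a large $M$ makes it positive on this finite set as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The sets $\Lambda_R=\{x\in\Z^d:W_0(x)<R\}$ form an exhaustion. By \eqref{eq:slow}, $W_0=(1+o(1))R$ uniformly on $\partial\Lambda_R$ as $R\to\infty$, and so the same holds for $W^\pm$. Since $q_R=1$ there, we can find $\delta_R\to0$ such that
\[
(1-\delta_R)\,W^-\leq R\,q_R\leq(1+\delta_R)\,W^+
\]
on $\partial\Lambda_R$. By Lemma \ref{lem:max}, for large $R$ these inequalities hold on $\Lambda_R$ too. Take $x=(n,0,\dots,0)$ with $n\geq2$, and $y=-x$. Then $x,y\in\EK$ and
\[
\liminf_{R\to\infty}\frac{q_R(x)}{q_R(y)}\geq\frac{W^-(x)}{W^+(y)}.
\]
As $W_0(x)=3W_0(y)$, the right-hand side tends to $3$ as $n\to\infty$, and we fix $n$ for which it is at least $2$. Because $\K$ is even, replacing $\Lambda_R$ by $-\Lambda_R$ exchanges $q_R(x)$ and $q_R(y)$. Along this second exhaustion, the upper limit of the ratio is therefore at most $1/2$. For a fixed path from $y$ to $x$ in $\EK$, the probability \eqref{eq:doob} then cannot have the same limit along both exhaustions.
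\end{proof}

\end{document}
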